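\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sh}{\operatorname{sh}}

\title{Column removal and Kostant's problem\\ for permutations with two descents and for hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Kostant's problem for the simple highest weight $\mathfrak{gl}_n$-module $L_w$, in every rank, when the permutation $w$ has at most two descents and when it has hook shape. The main tool is an operation which removes a column from a permutation and preserves Kostant positivity. For two descents, it reduces every negative case to $2143$ or $14325$. Asymptotically, one half of the left cells with two descents are positive.
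\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a simple module over $\mathfrak g=\mathfrak{gl}_n(\mathbb C)$. The linear endomorphisms of $L$ on which the adjoint action of $\mathfrak g$ is locally finite form an algebra, which contains $U(\mathfrak g)/\operatorname{Ann}L$. \emph{Kostant's problem} \cite{Jo} asks when these two algebras are equal. A permutation $w\in S_n$ is called \emph{positive} if they are equal for the simple module $L_w$ of highest weight $w\cdot0$, and \emph{negative} otherwise. No combinatorial description of the positive permutations is known. We consider two questions:
\begin{itemize}
\item Which operations on permutations preserve positivity?
\item In which families do these operations account for all negative cases?
\end{itemize}

We recall what is known. The elements $w_0'w_0$, where $w_0$ and $w_0'$ are the longest elements of $S_n$ and of a Young subgroup, are positive \cite{GJ}. More generally, an element $u$ of that subgroup is positive for the Levi subalgebra if and only if $uw_0'w_0$ is positive \cite{Ka}. Positivity is constant on left cells, and $2143$ is negative \cite{MS2}. So is $14325$ \cite{KaM}. Complete answers exist for $n\le7$ \cite{KaM,KMM,CM3}, for Robinson--Schensted shapes with two rows \cite{MMM}, and for the shapes $(n-2,1,1)$ and $(n-3,2,1)$ \cite{CM2}. Several of these rest on a criterion from \cite{KMM} whose proof has a gap, recently repaired in the cases just listed \cite{KoM}. We do not use that criterion.

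The work closest to ours is that of Creedon and Mazorchuk \cite{CM1}. They show that consecutive patterns of positive permutations are positive. They call a negative permutation \emph{cuspidal} if all its proper consecutive patterns are positive, and they find at least $n-4$ cuspidal involutions in $S_n$.

Our approach shares two features with the paper \cite{MS1} of Mazorchuk and Stroppel. There, homomorphisms are computed through a quotient functor, which loses nothing as long as it kills no constituent of the heads and socles involved \cite[Remark~2.8]{MS1}. Moreover, categories are compared by following one simple module through a chain of rank one functors \cite[Theorem~5.4]{MS1}. We follow $L_w$ through a chain of singular blocks in which it stays simple, and pass to a quotient category at the end of the chain. The result is \emph{column removal} (Theorem~\ref{removal}). For a column of length one it gives the theorem on consecutive patterns. Longer columns also reduce many cuspidal permutations.

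Theorem~\ref{main} decides positivity for all permutations with at most two descents. Every shape with three rows occurs among them. For example, let $w$ fix $1$ and $n$ and reverse the order of three intervals, of lengths $\alpha,\beta,\gamma\geq1$, which fill the positions in between. Then
\[
w\text{ is negative}\iff \min(\alpha,\gamma)\le\beta<\alpha+\gamma .
\]
As a consequence, the number of cuspidal involutions grows at least cubically in $n$. Theorem~\ref{hooks} decides positivity for all hook shapes. We do not solve Kostant's problem for arbitrary permutations.

\medskip
\noindent\textbf{A guide to the sections.} Section~\ref{s2} constructs the chains of translation functors. Section~\ref{s3} proves the reduction results, which apply to all permutations. The two classifications, in Sections~\ref{s4} and~\ref{s5}, are independent of each other.

\section{Translation functors and tableaux}\label{s2}

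This section sets up a dictionary between Knuth equivalence and translation functors. Our reference for tableaux is \cite{Fu}.

\subsection{Words and cells}

Permutations are written in one-line notation. For a word $v$, let $P(v)$ and $Q(v)$ be its insertion and recording tableaux under row insertion, and let $\sh(v)$ be their shape. We write $v\equiv v'$ for Knuth equivalence, that is, for $P(v)=P(v')$. A word with repeated letters stands for its standardisation, in which equal letters increase from left to right. Thus \emph{increasing} means weakly increasing, and \emph{decreasing} means strictly decreasing. For an interval $J$ of positions, $v_J$ is the corresponding subword. Its shape depends only on $Q(v)$ and $J$.

Let $Q$ be a standard tableau with at most $m$ rows, and let $y_i$ be the row containing $i$. The word with letters $m+1-y_i$ has recording tableau $Q$, and its insertion tableau depends only on the shape of $Q$. We call it the \emph{canonical word} of $Q$.

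Let $\theta_z$, $z\in S_n$, be the indecomposable projective endofunctors of the principal block $\cO_0$ of category $\cO$ \cite{BG}. A star denotes the two-sided adjoint, so $\theta_z^*=\theta_{z^{-1}}$. We normalise the Kazhdan--Lusztig preorders so that the identity is minimal. The following facts are standard; see \cite{KMM,Lu,Ge}.
\begin{itemize}
\item[(C1)] We have $x\sim_Lw$ if and only if $Q(x)=Q(w)$. We have $\theta_zL_w\ne0$ if and only if $z^{-1}\le_Lw$.
\item[(C2)] If $x\le_Lw$, then $\sh(x_J)$ dominates $\sh(w_J)$ for every interval $J$. In particular, every descent of $x$ is a descent of $w$.
\item[(C3)] If $x\le_Lw$ and $x\ge_{LR}w$, then $x\sim_Lw$.
\end{itemize}

\subsection{Maximal moves}

Let $A=(A_1,\dots,A_n)$ be a sequence of disjoint, possibly empty, sets with union $\{1,\dots,n\}$. We call the $A_i$ \emph{columns}. Reading each column in decreasing order turns $A$ into a word. Let $\Delta(A)$ and $L(A)$ be the Verma module and the simple module whose highest weight has $p$-th coordinate $p-i$ for $p\in A_i$. Their block is determined by the \emph{sizes} $(|A_1|,\dots,|A_n|)$. If $A_i=\{w(i)\}$ for all $i$, then $L(A)=L_w$.

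For $1\le i<n$, let $E_i$ be the summand of $\mathbb C^n\otimes-$ which raises the $i$-th size and lowers the $(i+1)$-st, and put $F_i=E_i^*$. These functors and their divided powers categorify the action of $\mathfrak{sl}_n$ on the $n$-th tensor power of its natural module. A \emph{monomial} is a composition of divided powers. It is \emph{supported in} an interval $J$ if it involves only indices $i$ with $i,i+1\in J$.

We use the following consequence of \cite[Proposition~5.20 and Section~7.4]{CR} and \cite[Section~4.4]{BK}, with the crystal operators written as jeu de taquin on two columns.

\begin{prop}\label{moves}
Let $p\ge q\geq0$ be the column lengths of $\sh(A_iA_{i+1})$. If $|A_i|+k>p$, then $E_i^{(k)}L(A)=0$. If $|A_i|+k=p$, then $E_i^{(k)}L(A)\cong L(A')$, where $A'$ arises from $A$ by replacing $A_iA_{i+1}$ with the Knuth equivalent pair of columns of sizes $(p,q)$. The same holds for $F_i^{(k)}$, with $|A_{i+1}|$ and $(q,p)$ in place of $|A_i|$ and $(p,q)$.
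\end{prop}

In the case of equality we speak of a \emph{maximal move}. Two adjacent columns can be \emph{merged} by a maximal move if together they form a decreasing word. Their sizes can be \emph{swapped} by a maximal move if $p$ is the larger of the two sizes. In particular, empty columns can be moved freely, and we usually suppress them.

\begin{lemma}\label{last}
Let $\theta$ be a monomial supported in $[1,n-1]$. If $\Hom(\theta L(A),L(A'))\ne0$, then $A_n=A'_n$.
\end{lemma}

\begin{proof}
The module $\theta L(A)$ is a quotient of $\theta\Delta(A)$, which is filtered by modules $\Delta(A'')$ with $A''_n=A_n$. By strong linkage, $A'$ arises from some such $A''$ by a sequence of exchanges, each of which swaps an element of a column with a smaller element of an earlier column. So either $A_n'=A_n$, or $A'_n$ has a smaller sum than $A_n$. By adjunction, $L(A)$ is a submodule of $\theta^*L(A')$. Hence the same alternative holds with $A$ and $A'$ interchanged.
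\end{proof}

\subsection{Extracting a column}

\begin{lemma}\label{extract}
Suppose that consecutive one-element columns of $A$ spell a word $B_1\cdots B_j$, where $B_i$ is increasing of length $\pi_i\ge1$. There is a monomial $\Psi_j$, depending only on the $\pi_i$ and on the location of this word, with the following properties.
\begin{enumerate}
\item If $P(B_1\cdots B_j)$ has fewer than $j$ rows, then $\Psi_jL(A)=0$.
\item Otherwise $\Psi_j$ acts on $L(A)$ by maximal moves, and replaces $B_1\cdots B_j$ with a Knuth equivalent word $\kappa B_1'\cdots B_j'$. Here $\kappa$ is one column of size $j$, and $B_i'$ is an increasing word of $\pi_i-1$ one-element columns. Moreover, $\kappa$ is the first column of $P(B_1\cdots B_j)$, and the other columns form $P(B_1'\cdots B_j')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Psi_1=\Id$. For $j>1$, first apply the lemma to $B_2\cdots B_j$. If this gives zero, we are in the first case. Otherwise we obtain $B_1\kappa'B_2'\cdots B_j'$. Next apply the divided power which would merge the last letter $t$ of $B_1$ with $\kappa'$.

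The tableau $P'=P(B_2\cdots B_j)$ has $j-1$ rows. A decreasing subsequence of length $j$ in $B_1$ followed by the row word of $P'$ must use one letter of $B_1$ and one of each row. The least entry of the last row is $\max\kappa'$. Therefore $P(B_1\cdots B_j)$ has $j$ rows if and only if $t>\max\kappa'$. If this inequality fails, our divided power gives zero. If it holds, we get a column of size $j$.

The word has no decreasing subsequence of length $j+1$. So the new column can be swapped past the remaining letters of $B_1$ by maximal moves. This gives $B_1\kappa'\equiv\kappa B_1'$. The left side has an increasing subsequence of length $\pi_1$, hence $B_1'$ is increasing.

Finally, column insertion of $\kappa$ into $P(B_1'\cdots B_j')$ adds a vertical strip of size $j$, that is, one box in each row. The resulting tableau and the strip determine both factors. Splitting off the first column is a factorisation with the same strip, which proves the last assertion.
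\end{proof}

\begin{cor}\label{two}
Suppose that consecutive one-element columns of $A$ spell $BB'$, with $B$ and $B'$ increasing of length at least $t$. Let $\mu$ be an arrangement of $t$ twos and $|B|+|B'|-2t$ ones. There is a monomial, independent of the letters of $BB'$, which kills $L(A)$ if the second row of $\sh(BB')$ is shorter than $t$. Otherwise it acts by maximal moves and replaces $BB'$ with a Knuth equivalent sequence of columns of sizes $\mu$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{extract} with $j=2$ a total of $t$ times. There is no decreasing subsequence of length three, so the sizes can then be rearranged by swaps.
\end{proof}

\subsection{Detecting an indecomposable summand}

The sorted sizes of $A$ are dominated by the column lengths of $\sh(A)$. If they are equal, $A$ is called \emph{frank}. A frank sequence is determined by its sizes and its insertion tableau \cite[Appendix~A.5]{Fu}.

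For an interval $J$, let $A_J$ be the word formed by the columns $A_i$, $i\in J$. Call $A$ \emph{$J$-split} if the column lengths of $\sh(A)$ are those of $\sh(A_J)$ together with the nonzero $|A_i|$, $i\notin J$. Applying maximal moves $E_i^{(k)}$ supported in $J$ for as long as possible turns $A_J$ into the sequence of columns of $P(A_J)$. Thus $A$ is $J$-split exactly when this process ends with a frank sequence. The process can only raise the sorted sizes in the dominance order, so frank sequences are $J$-split.

\begin{lemma}\label{summand}
Let $z,x,x'\in S_n$ satisfy $P(x)=P(x')$, $Q(x)=Q(z^{-1})$ and $Q(x')=Q(z)$. Suppose that monomials $\Theta$ and $\Theta'$ take $L_x$ to $L(A)$ and $L_{x'}$ to $L(A')$ by maximal moves. Suppose also that $A$ and $A'$ are $J$-split and have the same sizes outside $J$. Then $\theta_z$ is a summand of $\Theta'^*\theta\,\Theta$ for some monomial $\theta$ supported in $J$.
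\end{lemma}

\begin{proof}
Let $\Xi$ and $\Xi'$ carry out the above process for $A$ and $A'$. The two frank sequences have equal sizes and equal insertion tableaux, so they coincide. Put $\theta=\Xi'^*\Xi$. By adjunction, some summand $\theta_y$ of $\Theta'^*\theta\,\Theta$ satisfies $\Hom(\theta_yL_x,L_{x'})\ne0$. By (C1), we have $y^{-1}\le_Lx$ and $y\le_Lx'$.

Our functor factors through the block of the frank sequence. Translation out of this block and back is a multiple of the identity. Hence $y\ge_{LR}w_0'$, where $w_0'$ is the longest element of the Young subgroup attached to the block. Since $\sh(w_0')=\sh(z)$, property (C3) gives $y^{-1}\sim_Lx$ and $y\sim_Lx'$. So $y=z$.
\end{proof}

\section{Obstructions and column removal}\label{s3}

For a simple module $N$ and a projective endofunctor $\theta$ of its block, put
\[
\Ob(\theta,N)=\operatorname{coker}\big(\Hom(\theta,\Id)\longrightarrow\Hom(\theta N,N)\big),
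\]
where the map is evaluation at $N$. This space is additive in $\theta$. The purpose of this section is to compare these spaces across blocks and ranks.

Let $\Delta\in\cO_0$ be the dominant Verma module. Let $D_w$ be its largest quotient all of whose composition factors $L_x$ satisfy $\theta_xL_w\ne0$. It corresponds to $U(\mathfrak g)/\operatorname{Ann}L_w$ under the equivalence of \cite{BG}. We need three known facts, which also hold for Levi subalgebras; see \cite{KaM}, and the summaries in \cite[Section~3]{KoM} and \cite[Section~2.6]{CM1}.
\begin{itemize}
\item[(K1)] The permutation $w$ is positive if and only if $\Ob(\theta_z,L_w)=0$ for all $z$.
\item[(K2)] The image of evaluation in $\Hom(\theta_zL_w,L_w)$ has dimension $[D_w:L_z]$.
\item[(K3)] If $\sigma$ is the involution in the left cell of $w$, then $D_w$ has simple socle $L_\sigma$, and $[D_w:L_\sigma]=1$.
\end{itemize}

\subsection{Two invariance properties}

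\begin{lemma}\label{invariance}
If $\Psi$ takes $N$ to $N'$ by maximal moves, then $\Ob(\theta,N')\cong\Ob(\Psi^*\theta\Psi,N)$.
\end{lemma}

\begin{proof}
It suffices to treat one move, say $\Psi=E_i^{(k)}$. By adjunction, the right side is the cokernel of the evaluation map $\Hom(\theta\Psi,\Psi)\to\Hom(\theta N',N')$. So, given $\alpha:\theta\Psi\to\Psi$, we must show that $\alpha_N$ is the value at $N'$ of a transformation $\theta\to\Id$.

We have $E_iN'=0$, so the block of $N'$ has $\mathfrak{sl}_2$-weight $h\ge0$. Projective functors are determined by their action on Grothendieck groups \cite{BG}. On this block we therefore have
\[
\Psi\Psi^*\cong\bigoplus_{t=0}^k\big(F_i^{(k-t)}E_i^{(k-t)}\big)^{\oplus\binom ht}.
\]
All summands with $t<k$ kill $N'$. By Schur's lemma, every map $\Psi\Psi^*N'\to N'$ is thus the value of a transformation $\Psi\Psi^*\to\Id$. Let $\eta:\Id\to\Psi\Psi^*$ and $\varepsilon:\Psi^*\Psi\to\Id$ be the unit and counit. The triangle identity and the naturality of $\alpha$ give
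\[
\alpha_N=\alpha_N\circ\theta\Psi(\varepsilon_N)\circ\theta(\eta_{N'})
=\Psi(\varepsilon_N)\circ\alpha_{\Psi^*N'}\circ\theta(\eta_{N'}).
\]
Each of the last three factors is the value at $N'$ of a natural transformation.
\end{proof}

The next lemma sharpens the argument for \cite[Theorem~A]{CM1} to an equality for each functor separately. We need both inequalities.

\begin{lemma}\label{levi}
Let $W'$ be a standard Young subgroup, with Levi subalgebra $\mathfrak l$ and simple modules $L'_u$, $u\in W'$. Write $w=\bar wu$, with $u\in W'$ and $\bar w$ shortest in $wW'$. Then
\[
\dim\Ob(\theta_z,L_w)=\dim\Ob(\theta_z,L'_u)\qquad\text{for all }z\in W'.
\]
\end{lemma}

\begin{proof}
Let $\mathcal X\subset\cO_0$ be the Serre subcategory generated by the $L_x$ with $x\ge\bar w$. Let $\mathcal Y\subset\mathcal X$ be generated by those with $x\notin wW'$. By \cite[Theorem~37]{CMZ}, the quotient $\mathcal X/\mathcal Y$ is equivalent to the principal block for $\mathfrak l$. The equivalence matches $L_w$ with $L'_u$ and commutes with $\theta_z$ for $z\in W'$.

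If $L_x$ is a quotient of $\theta_zL_w$, then $x\ge\bar w$. Also $L_w\subset\theta_{z^{-1}}L_x$, so $w\ge\bar x$, and therefore $\bar x=\bar w$. Thus the quotient functor kills no constituent of the head of $\theta_zL_w$, and it does not kill $L_w$. As in \cite[Remark~2.8]{MS1}, we get
\[
\Hom(\theta_zL_w,L_w)\cong\Hom(\theta_zL_u',L_u').
\]
We also see that $\theta_zL_w\ne0$ if and only if $\theta_zL'_u\ne0$.

By (K2), it remains to compare $D_w$ with the analogous $\mathfrak l$-module $D_u'$. Let $R$ take the zero weight space for the centre of $\mathfrak l$. This functor is exact and sends $\Delta$ to the dominant Verma module for $\mathfrak l$. It sends $L_x$ to $L'_x$ if $x\in W'$, and to zero otherwise. Hence $RD_w$ is a quotient of $D'_u$.

Let $\sigma\in W'$ be the involution in the left cell of $u$. Then $\theta_\sigma L_w\ne0$, so $D_\sigma$ is a quotient of $D_w$. Thus $L'_\sigma$ occurs in $RD_w$. By (K3), this forces $RD_w=D'_u$, and so $[D_w:L_z]=[D'_u:L'_z]$.
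\end{proof}

\subsection{The reduction theorem}

Let $w=B_1\cdots B_jC$, where the $B_i$ are nonempty increasing words and $C$ is arbitrary. If $P(B_1\cdots B_j)$ has $j$ rows, use Lemma~\ref{extract} to define
\[
\partial_jw=B_1'\cdots B_j'C\in S_{n-j}.
\]
Thus $\partial_1$ deletes the first letter. We arrange that $\Psi_j$ ends in the block with sizes $(j,0^{j-1},1^{n-j})$. The empty permutation counts as positive.

\begin{theorem}\label{removal}
Let $\theta$ be a monomial supported in $[j+1,n]$ which preserves sizes. Regard it also as a monomial for $\mathfrak{gl}_{n-j}$. Then
\[
\dim\Ob(\Psi_j^*\theta\Psi_j,L_w)=\dim\Ob(\theta,L_{\partial_jw}).
\]
In particular, if $w$ is positive, then so is $\partial_jw$.
\end{theorem}

\begin{proof}
Let $\tilde w$ be the permutation $\kappa B_1'\cdots B_j'C$. Let $\Phi$ be the monomial, supported in $[1,j]$, which merges its first $j$ letters. Then $\Psi_jL_w\cong\Phi L_{\tilde w}$, and both modules are reached by maximal moves. Since $\Phi$ commutes with $\theta$, Lemma~\ref{invariance} gives
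\[
\Ob(\Psi_j^*\theta\Psi_j,L_w)\cong\Ob(\Phi^*\Phi\theta,L_{\tilde w}).
\]
The functor $\Phi^*\Phi\theta$ is a sum of $\theta_z$ with $z\in S_j\times S_{n-j}$. The multiplicities are read off from its action on the class of $\Delta$, so they are the same for $\mathfrak g$ and for $\mathfrak{gl}_j\oplus\mathfrak{gl}_{n-j}$. By Lemma~\ref{levi}, we may replace $L_{\tilde w}$ with $L_{w_0}\boxtimes L_{\partial_jw}$, where $w_0$ is longest in $S_j$.

Lemma~\ref{invariance}, whose proof applies to this Levi subalgebra, now gives $\Ob(\theta,\Phi L_{w_0}\boxtimes L_{\partial_jw})$. The first factor lies in the most singular block for $\mathfrak{gl}_j$, which is equivalent to the category of finite dimensional vector spaces. This proves the formula. The last assertion follows from (K1), because every $\theta_z$ is a summand of a product of functors $F_iE_i$.
\end{proof}

\section{Permutations with two descents}\label{s4}

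\subsection{The classification}

Let $w=B_1B_2B_3$, where the \emph{blocks} $B_i$ are increasing and possibly empty. Replace each entry of $Q(w)$ by the number of the block containing that position. The resulting semistandard tableau can be written uniquely in the form
\begin{equation}\label{tableau}
\begin{array}{ll}
\text{row 1:}&1^{a+c+e+g}\,2^{d+f}\,3^b\\
\text{row 2:}&2^{c+e}\,3^{d+g}\\
\text{row 3:}&3^e
\end{array}
\qquad\text{with } a,b,c,d,e,f,g\ge0\text{ and } fg=0 .
\end{equation}
Indeed, $d$ is the smaller of the number of $2$'s in row~1 and the number of $3$'s in row~2, and column strictness amounts to $a,c\ge0$. We call $a,\dots,g$ the \emph{parameters} of $w$.

\begin{theorem}\label{main}
The permutation $w=B_1B_2B_3$ is negative if and only if at least one of the following holds:
\begin{itemize}
\item[\rm(N1)] $cd\ne0$ and $f=0$;
\item[\rm(N2)] $ab\ne0$, $g=0$ and $e>f$.
\end{itemize}
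\end{theorem}

Call $w$ \emph{good} if neither condition holds. Before giving the proof, we work out how the parameters behave.

The canonical word of $Q(w)$ is
\begin{equation}\label{canonical}
3^{a+c+e+g}\cdot2^{c+e}3^{d+f}\cdot1^e2^{d+g}3^b .
\end{equation}
Positivity depends only on $Q(w)$ \cite[Theorem~61]{MS2}, so we always take $w$ to be this word. Its block lengths $\pi$ and its shape $\lambda$ satisfy
\begin{equation}\label{weights}
\begin{gathered}
\pi=(a+c+e+g,\ c+d+e+f,\ b+d+e+g),\\
\lambda_2=c+d+e+g,\qquad\lambda_3=e.
\end{gathered}
\end{equation}
Counting longest increasing subsequences in \eqref{canonical} gives the lengths of two further second rows:
\begin{equation}\label{second}
\sh(B_1B_2)_2=c+e,\qquad\sh(B_2B_3)_2=d+e.
\end{equation}
The parameters are determined by $\pi$, $\lambda$ and either number in \eqref{second}. Consequently the \emph{mirror image} $w_0ww_0$ is obtained by interchanging $a$ with $b$, and $c$ with $d$. This symmetry preserves goodness. It comes from the diagram automorphism of $\mathfrak g$, so it also preserves the obstruction spaces.

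\begin{lemma}\label{table}
When $\partial_jw$ is defined, its parameters are given by the first applicable line below. The signs $+$ and $-$ denote a change by one.
\[
\begin{array}{c|l|l}
\partial_1&a>0&a-\\
&g>0&g-,\ b+\\
&c>0&c-,\ f+\\
&\text{otherwise}&e-,\ d+\\ \hline
\partial_2&c>0&c-\\
&f>0&e-,\ f-,\ d+\\
&a>0&e-,\ a-,\ g+\\
&\text{otherwise}&e-,\ b+\\ \hline
\partial_3&\text{always}&e-
\end{array}
\]
If $w$ is good, then $\partial_jw$ is good.
\end{lemma}

\begin{proof}
In any word, match letters $i+1$ with later letters $i$, like brackets. Changing the last unmatched $i$ to $i+1$ is a crystal operator, and it preserves the recording tableau. We use this to return to the form \eqref{canonical}.

The operation $\partial_1$ deletes a $3$ from the first block. If $a>0$, the result is canonical. If $a=0<g$, change the last $2$ of the third block to $3$. If $a=g=0$, change the last $2$ of the second block to $3$; if also $c=0$, then change the last $1$ to $2$.

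Since $3\cdot32\equiv32\cdot3$, the operation $\partial_2$ deletes a $3$ from the first block and a $2$ from the second. If $c>0$, the result is canonical. Otherwise change the last $1$ to $2$; if also $a=f=0$, then change the last $2$ to $3$.

By Lemma~\ref{extract}, the operation $\partial_3$ lowers each $\pi_i$, each $\lambda_i$ and $\sh(B_2B_3)_2$ by one. This completes the table.

Lowering just one of $a,c,e$ preserves goodness. In the other three cases for $\partial_1$, the result has $a=0$, so (N2) fails. There (N1) fails because, respectively, $c,d,f$ are unchanged, $f>0$, or $c=0$. In the other three cases for $\partial_2$, the result has $c=0$, so (N1) fails. There (N2) fails because, respectively, $a,b,g,e-f$ are unchanged, $g>0$, or $a=0$.
\end{proof}

\subsection{The negative cases}

By Theorem~\ref{removal}, Lemma~\ref{table} and mirror symmetry, lowering any one of $a,b,c,d,e$ preserves positivity.

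Suppose (N1) holds. Lower the parameters to $a=b=e=0$ and $c=d=1$. Then apply $\partial_1$ exactly $g$ times, and lower $b$ to zero. We reach $3\cdot23\cdot2$, which lies in the left cell of $2143$.

Suppose (N2) holds. Lower $c$ to zero and apply $\partial_2$ exactly $f$ times. Now $f=0<e$. Lower the parameters to $a=b=e=1$ and $d=0$. We reach $33\cdot2\cdot13$, which lies in the left cell of $14325$.

Both of these permutations are negative \cite{MS2,KaM}. Hence so is $w$.

\subsection{The positive cases}

Assume that $w$ is good and negative, with $n$ minimal. By \eqref{second}, a permutation with at most one descent is good for every choice of blocks. We may therefore assume $\pi_2>0$.

Choose $z$ with $\Ob(\theta_z,L_w)\ne0$. Then
\begin{equation}\label{nonzero}
\Hom(\theta_zL_w,L_w)\ne0,
\end{equation}
so $z,z^{-1}\le_Lw$. Let $x$ and $x'$ be the canonical words of $Q(z^{-1})$ and $Q(z)$. By (C2), both have the form \eqref{canonical}, with the same block lengths as $w$. They have the same shape, so $P(x)=P(x')$.

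\medskip
\noindent\emph{Claim 1: Each of the parameters $a,b,c,d,e$ vanishes for at least one of $x,x'$.}

\begin{proof}[Proof of Claim 1]
By mirror symmetry it suffices to consider $a,c,e$. Put $j=1,2,3$, respectively, and suppose that the parameter is nonzero for both words. By Lemma~\ref{table}, the operation $\partial_j$ removes a column of length $j$ from their shapes. So Lemma~\ref{summand} applies with $\Theta=\Theta'=\Psi_j$ and $J=[j+1,n]$. It gives $\Ob(\Psi_j^*\theta\Psi_j,L_w)\ne0$ for some $\theta$ supported in $J$. In particular $\Psi_jL_w\ne0$, so $\partial_jw$ is defined. It is negative by Theorem~\ref{removal} and good by Lemma~\ref{table}. This contradicts minimality.
\end{proof}

By \eqref{weights}, the words $x$ and $x'$ have the same $e$ and the same $f-g$, hence the same $f$ and $g$. Their parameters $(a,b,c,d)$ differ by $(k,-k,-k,k)$ for some integer $k$. By adjunction and duality, \eqref{nonzero} also holds for $z^{-1}$, so we may assume $k\ge0$. Claim~1 now gives
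\begin{equation}\label{xx}
x=3^{k+s}\cdot3^{k+r}\cdot2^{k+s},\qquad
x'=3^{k+s}\cdot2^k3^r\cdot2^s3^k,\qquad rs=0,
\end{equation}
where $r$ and $s$ are their common values of $f$ and $g$. If $k=0$, then $\pi_2>0$ forces $s=0$. Then $z$ is the identity, and there is no obstruction. So $k\ge1$.

From now on, $a,\dots,g$ are the parameters of $w$. By (C2) and \eqref{second},
\begin{equation}\label{bounds}
c+e\ge k,\qquad d+e\ge k .
\end{equation}

\noindent\emph{Claim 2: The case $s=0$ is impossible.}

\begin{proof}[Proof of Claim 2]
Here $\pi=(k,k+r,k)$. From \eqref{weights} and \eqref{bounds} we get $a=b=g=0$, $c=d=k-e$ and $r=c+f$. Thus
\[
w=3^k\cdot2^k3^r\cdot1^e2^c.
\]
If $f=0$, goodness gives $c=0$. Then $w=3^k2^k1^k$ has the form $w_0'w_0$, and it is positive by \cite{GJ}. So $f\ge1$.

Let $\Theta$ be the monomial from Corollary~\ref{two} which gives the last two blocks the sizes $(2^k,1^r)$, with the last column in place $n$. It takes $x$ to the frank sequence $3^k(32)^k3^r$. The word $x'=3^k2^k3^{k+r}$ is itself $[1,n-1]$-split. By Lemma~\ref{summand}, $\theta_z$ is a summand of $\theta\,\Theta$, with $\theta$ supported in $[1,n-1]$.

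The first row of $P(2^k3^r1^e2^c)$ is $1^e2^{2c}3^f$. Since $f\ge1$, the last column of $\Theta L_w$ is a letter $3$. But $w$ ends in $1$ or $2$. Lemma~\ref{last} gives $\Hom(\theta\,\Theta L_w,L_w)=0$, contradicting \eqref{nonzero}.
\end{proof}

\noindent\emph{Claim 3: The case $s>0$ is impossible.}

\begin{proof}[Proof of Claim 3]
Here $r=0$ and $\pi=(k+s,k,k+s)$. From \eqref{weights} and \eqref{bounds} we get $c=d=f=0$, $e=k$ and $a=b=s-g$. Thus
\[
w=3^{k+s}\cdot2^k\cdot1^k2^g3^a.
\]
If $g=0$, then (N2) holds. So $g\ge1$. We define two monomials, each by two applications of Corollary~\ref{two}, and each with the last column in place $n$.

The monomial $\Theta$ first gives the last two blocks the sizes $(1^s,2^k)$. It then gives the first block, together with the next $s$ letters, the sizes $(1^k,2^s)$. Since $3^k2^{k+s}\equiv2^s(32)^k$, it takes $x$ by maximal moves to a frank sequence. For $w$ we have
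\[
2^k1^k2^g3^a\equiv2^{k+g}3^a\,1^k.
\]
The right side is the row word of a two-row skew tableau with right-aligned rows. By uniqueness of frank sequences, the first step produces the columns of this skew tableau. Its $s$ single letters increase, so the second step applies. Hence $\Theta L_w$ is zero, or it is simple and its last column contains a letter $1$.

The monomial $\Theta'$ first gives the first two blocks the sizes $(2^k,1^s)$. For both $x'$ and $w$, this replaces $3^{k+s}2^k$ with $(32)^k3^s$. It then gives these $s$ letters, together with the third block, the sizes $(1^k,2^s)$. It takes $x'$ by maximal moves to a frank sequence. For $w$, the second step acts on $3^s1^k2^g3^a$, whose shape has second row of length $\min(s,k+g)$. So it gives zero if $a>k$. If $a\le k$, then
\[
3^s1^k2^g3^a\equiv1^{k-a}3^a(31)^a(32)^g,
\]
since both sides insert to the tableau with rows $1^k2^g3^a$ and $3^s$. Hence $\Theta'L_w$ is zero, or it is simple with last column $32$.

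By Lemma~\ref{summand}, $\theta_z$ is a summand of $\Theta'^*\theta\,\Theta$, with $\theta$ supported in $[1,n-1]$. By Lemma~\ref{last}, we have $\Hom(\theta\,\Theta L_w,\Theta'L_w)=0$. This contradicts \eqref{nonzero}.
\end{proof}

Claims~2 and~3 complete the proof of Theorem~\ref{main}.\qed

\subsection{Consequences}

\begin{example}
Consider the permutation from the introduction, with intervals of lengths $\alpha,\beta,\gamma$. Then $\lambda_2$ and $\lambda_3$ are the median and the minimum of these numbers. By \eqref{second}, we have $c+e=\min(\alpha,\beta)$ and $d+e=\min(\beta,\gamma)$, so $cd=0$. Adding the fixed points $1$ and $n$ raises $a$ and $b$ by one, so $ab\ne0$. Since $f-g=\beta-\lambda_2$, condition (N2) reads $\lambda_2\le\beta<\lambda_2+\lambda_3$. This is equivalent to $\min(\alpha,\gamma)\le\beta<\alpha+\gamma$. For instance, $178456239$ is negative.
\end{example}

\begin{cor}
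\begin{enumerate}
\item Among the involutions in $S_n$ with two descents, the proportion of positive ones tends to $\frac12$ as $n\to\infty$.
\item For some $\delta>0$ and all large $n$, there are at least $\delta n^3$ cuspidal involutions in $S_n$.
\end{enumerate}
\end{cor}

\begin{proof}
Involutions with two descents correspond to the tuples in \eqref{tableau} with $c+e>0$, $d+e>0$ and
\[
n=a+b+f+2(c+d+g)+3e.
\]
We count up to $O(n^4)$. There are $n^5/(12\cdot5!)$ tuples with $g=0$, and $n^5/(24\cdot5!)$ with $f=0$. Up to the same error, the good tuples are those with $g=0$ and $f\ge e$. There are $n^5/(16\cdot5!)$ of them. This proves the first assertion.

Now take $a=b=1$, $g=0$ and $e>f\ge1$, with $c$ and $d$ arbitrary. Such a permutation is negative. Deleting its first or last letter gives a good permutation, all of whose consecutive patterns are positive. So it is cuspidal. The number of these tuples has order $n^3$.
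\end{proof}

\section{Permutations of hook shape}\label{s5}

We finish with a family in which the number of descents is unbounded. A standard tableau of hook shape is determined by its descent set.

\begin{theorem}\label{hooks}
Let $w\in S_n$ have hook shape and descent set $D$. Then $w$ is negative if and only if $D$ contains a maximal interval $[p,q]$ of consecutive integers with $1<p<q<n-1$.
\end{theorem}

The proof uses the following restriction on the left order.

\begin{lemma}\label{sparse}
Let $w$ have hook shape, and suppose that $D$ contains neither $1$ nor two consecutive integers. If $x\le_Lw$, then every longest increasing subsequence of $x$ contains the first letter of $x$.
\end{lemma}

\begin{proof}
Let $y_i$ be the row of $Q(x)$ containing $i$. The descents of $x$ are the $i$ with $y_i<y_{i+1}$, and they lie in $D$. In particular, $y$ does not begin with $12$. We claim that no two adjacent letters of $y$ exceed $1$.

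Otherwise take the first such pair, and go left until two adjacent letters $1$ appear. This gives an interval $J$ with
\[
y_J=1\,1\,u_1\,1\,u_2\,1\cdots u_m\,1\,u_{m+1}u_{m+2},\qquad m\ge0,\quad u_i>1 .
\]
The word $x_J$ has descents at $2,4,\dots,2m+2$. By our assumption on $D$, these are exactly the descents of $w_J$. The shape of $w_J$ is contained in that of $w$, so it is a hook. Its first row thus has length $(2m+4)-(m+1)=m+3$. By (C2), applied to the canonical word of $Q(x)$, the word $y_J$ has a weakly decreasing subsequence of length $m+3$.

However, such a subsequence consists of some $u_i$ followed by some letters $1$. If only one kind occurs, its length is at most $m+2$. If both occur and the last $u_i$ used is $u_j$, its length is at most $j+(m-j+1)$. This contradiction proves the claim.

It follows that the number of descents of $x$ equals the number of letters of $y$ exceeding $1$. This is the number of letters omitted by a longest increasing subsequence of $x$. The pairs $\{i,i+1\}$, for descents $i$, are disjoint, and a letter must be omitted from each. So nothing else is omitted. Position $1$ lies in none of these pairs.
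\end{proof}

\begin{proof}[Proof of Theorem~\ref{hooks}]
Suppose that such an interval exists. The pattern in positions $p-1,\dots,q+2$ has hook shape, and lies in the left cell of $1\,(m-1)(m-2)\cdots2\,m$, where $m=q-p+4\ge5$. These permutations are negative by \cite[Theorem~B(b)]{CM1}. By Lemma~\ref{levi}, $w$ is negative.

Suppose that no such interval exists. Consecutive patterns of $w$ have hook shape and inherit this property. By induction on $n$, the proper ones are positive. Let $u\in S_{n-1}$ be the pattern obtained by deleting the first letter.

If $1\in D$, then $w$ lies in the left cell of $n\,u(1)\cdots u(n-1)$, since both have hook shape and descent set $D$. This permutation equals $uw_0'w_0$ for the subgroup $S_{n-1}$, so it is positive by \cite{Ka}. The case $n-1\in D$ follows by mirror symmetry.

In the remaining case, $D$ satisfies the hypothesis of Lemma~\ref{sparse}. Suppose that $\Ob(\theta_z,L_w)\ne0$. Then $z,z^{-1}\le_Lw$. By the lemma, a longest increasing subsequence of $z$ contains both the first position and the value $1$. Hence $z(1)=1$, that is, $z\in S_1\times S_{n-1}$. Since $u$ is positive, Lemma~\ref{levi} gives $\Ob(\theta_z,L_w)=0$, a contradiction.
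\end{proof}

\end{document}
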